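\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{Oquestion}{Open question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esse}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}_u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{\sc A sharp gap for the Morse index of entire solutions to the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify entire solutions of the Allen-Cahn equation in $\R^N$, $4\le N\le 7$, by the growth of their Morse index in the ball of radius $R$. If the index is $O(\log R)$, the solution has finite energy. If it is eventually at most $\gamma\log R$, with $\gamma<\frac1{2\pi}\sqrt{8-(N-5)^2}$, the solution is one-dimensional. This constant is optimal in each of the four dimensions: saddle-type solutions attain it. The result extends to solutions of infinite Morse index the recent proofs of De Giorgi's conjecture for stable and for finite index solutions in these dimensions. No bound on the energy is assumed.
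\end{abstract}

\tableofcontents

\section{The growth of the Morse index and the gap phenomenon}\label{sec:main}

This paper determines how unstable an entire solution of
\begin{equation}\label{AC}
-\Delta u=u-u^3\qquad\text{in}\qquad\R^N
\end{equation}
has to be when it is not one-dimensional.

We follow the terminology of A. Farina \cite{F}, and we write
\[
n=N-1,\quad B_R=B(0,R),\quad W(u)=\frac{(1-u^2)^2}4,\quad g(z)=\tanh\frac z{\sqrt2},\quad c_\star=\int_\R g'^2=\frac{2\sqrt2}3 .
\]
Every solution is smooth, and $|u|<1$ unless $u\equiv\pm1$ \cite[Theorem 1.1]{F}. By the results of L. Modica \cite{Mo1,Mo2}, $|\nabla u|^2\le2W(u)$ and the ratio
\[
R^{-n}\mathcal E(u,B_R)=R^{-n}\int_{B_R}\frac{|\nabla u|^2}2+W(u)
\]
is non-decreasing. Its limit $L_u$ is the \emph{energy} of $u$. The \emph{1D monotone profiles} $g(e\cdot x+\alpha)$, $|e|=1$, have energy $\ell_{min}=c_\star\omega_n$, where $\omega_n$ is the volume of the unit ball of $\R^n$.

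For an open set $\Omega$, the Morse index $\ind(u,\Omega)$ is the largest dimension of a subspace of $C^1_c(\Omega)$ on which
\[
\Q(\psi)=\int|\nabla\psi|^2+W''(u)\psi^2
\]
is negative definite. When it is zero, $u$ is \emph{stable} in $\Omega$.

\begin{defin}
We set $I(R)=\ind(u,B_R)$. The \emph{index growth rate} of $u$ is
\[
\gamma_u:=\limsup_{R\to+\infty}\frac{I(R)}{\log R}\in[0,+\infty].
\]
\end{defin}

Monotone solutions, stable solutions and solutions of finite Morse index have $\gamma_u=0$. The solution $u\equiv0$ has $\gamma_u=+\infty$. The main result is

\begin{theorem}\textbf{(Gap phenomenon for the Morse index)}\label{main}

\noindent Assume $4\le N\le7$ and set
\[
\gamma(N):=\frac{\sqrt{8-(N-5)^2}}{2\pi}.
\]
\begin{itemize}
\item[i)] Every solution of \eqref{AC} with $\gamma_u<+\infty$ has finite energy.
\item[ii)] If $\gamma_u<\gamma(N)$, then $u\equiv\pm1$ or $u$ is a 1D monotone profile. The same holds if $\gamma_u<+\infty$ and $\liminf_{R\to+\infty}I(R)/\log R<\gamma(N)$.
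\item[iii)] There is a solution of \eqref{AC}, not one-dimensional, for which $I(R)/\log R\to\gamma(N)$.
\end{itemize}
\end{theorem}

Item ii) continues the following line of results.
\begin{itemize}
\item Farina \cite[Theorem 10.3]{F} proved De Giorgi's conjecture in $\R^4$ for monotone solutions of finite energy.
\item Stable solutions were classified in $\R^4$, under finite energy, by E. Florit-Simon and J. Serra \cite{FSS}. Without that assumption they were classified in $\R^3$ in \cite{CFFFS,L1}, and in $\R^7$ by OpenAI \cite{OAI}. The last work also proves De Giorgi's conjecture up to dimension 8.
\item For $4\le N\le7$, solutions of finite energy and finite Morse index are one-dimensional, by Florit-Simon \cite{FS} and by Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu \cite{L2}.
\item Z. Long and W. Zou \cite{LZ} proved that finite Morse index implies finite energy for $4\le N\le9$, hence one-dimensional symmetry for $4\le N\le7$. This is the closest earlier result. For $N\le7$ it is the case of items i) and ii) in which $I$ is bounded.
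\end{itemize}

\begin{remark}
The range of dimensions is optimal. For $N=2,3$ and for $N\ge8$ there are solutions of finite Morse index which are not one-dimensional (see \cite[Section 7]{F}, \cite{DKW2} and \cite{PW}).
\end{remark}

We shall use the following results. Item i) and part of item ii) are available as preprints. In particular, the classification of stable solutions is an input of our proof.

\begin{theorem}\textbf{(Known results)}\label{known}
\begin{itemize}
\item[i)] \emph{(\cite{OAI})} For $N\le7$, a solution of \eqref{AC} which is stable in $\R^N$ is $\pm1$ or a 1D monotone profile.
\item[ii)] \emph{(\cite{CL,CLMS,Ma,HLW})} For $4\le N\le7$, a complete, connected, two-sided, stable minimal immersed hypersurface of $\R^N$ is a hyperplane.
\item[iii)] \emph{(K. Wang \cite{W})} If $L_u=\ell_{min}$, then $u$ is a 1D monotone profile.
\item[iv)] \emph{(\cite{HT}, \cite[Theorem 3.3]{F})} Let $0<L_u<+\infty$ and $R_k\to+\infty$. Along a subsequence, the measures $R_k^{-n}\mathcal E(u,R_k\,\cdot)$ converge to $c_\star\Vert V\Vert$, where $V$ is a stationary integral cone with density $L_u/\ell_{min}$ at the origin.
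\item[v)] \emph{(T. Frankel \cite{Fr}, J. Simons \cite{Si})} A closed embedded minimal hypersurface of $\esse^n$ is connected. Unless it is an equator, the first eigenvalue of $-\Delta-|A|^2$ on it is at most $-(n-1)$.
\end{itemize}
\end{theorem}

The value of the constant comes from item v) and the identity
\begin{equation}\label{const}
\pi^2\gamma(N)^2=n-1-\frac{(n-2)^2}4 .
\end{equation}
The difficulty is that $u$ may be unstable at a positive proportion of all scales, and may have many nearly parallel layers. In Section \ref{sec:energy} a two-point maximum principle shows that layers which are close at one scale stay logarithmically close through all the unstable regions. In Section \ref{sec:cones} we confine such layers near a hyperplane. In Section \ref{sec:toda} we prove that they produce at least as much index as a non-flat cone.

Sections \ref{sec:layers} and \ref{sec:stable} are preparatory. They give short proofs, in the form we need, of estimates that go back to K. Wang and J. Wei \cite{WW1,WW2} and to O. Chodosh and C. Mantoulidis \cite{CM}. The interaction constants also appear in \cite{LZ}. The idea of excluding parallel layers through the Liouville theorems of \cite{F07,DF} is taken from \cite{WW2,GWW,FS}.

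From now on $4\le N\le7$, $u$ is a non-constant solution and $\Sigma=\{u=0\}$.

\section{Transition layers}\label{sec:layers}

In this section and the next, constants depend only on $N$. We use two standard facts. First (see \cite{BCN}),
\begin{equation}\label{decay}
1-|u(x)|\le Ce^{-c\dist(x,\Sigma)},
\end{equation}
and by Modica's bound the energy density decays in the same way. Second, $g$ is \emph{non-degenerate}: the bounded solutions of $\Delta\phi=W''(g(x_N))\phi$ in $\R^N$ are the multiples of $g'(x_N)$ (see \cite{DKW1}).

Set $w=g^{-1}(u)$ and $q=1-|\nabla w|^2$. Then $0\le q\le1$ and $\Delta w=-\sqrt2uq$. The next lemma and its proof are taken from \cite{LZ}, which builds on \cite{OAI}.

\begin{lemma}\label{deficit}
We have $|D^2w|^2+|\nabla q|+|D^2q|\le Cq$ on $\R^N$.
\end{lemma}

\begin{proof}
By interior estimates all derivatives of $\nabla w$ are bounded. The functions $w_j=\partial_jw$ satisfy
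\[
\Delta w_j-2\sqrt2\,u\nabla w\cdot\nabla w_j=-(1-u^2)q\,w_j .
\]
Fix $x_0$, choose the axes so that $\nabla w(x_0)=|\nabla w(x_0)|e_N$, and set $h=1-w_N\ge0$. Then $q\le2h$ and $h(x_0)\le q(x_0)$, so Harnack's inequality gives $h\le Cq(x_0)$ in $B(x_0,3)$. For $j<N$ we have $w_j^2\le2h$, hence $\Vert w_j\Vert_{C^3(B(x_0,2))}\le C\sqrt{q(x_0)}$. Since $q=(2-h)h-\sum_{j<N}w_j^2$, Schauder's estimates give $\Vert h\Vert_{C^2(B(x_0,1))}\le Cq(x_0)$, and the claim follows.
\end{proof}

On the regular part of $\Sigma$ let $\nu=\nabla u/|\nabla u|$, let $A$ be the second fundamental form and let $H=\operatorname{div}\nu$. Since $\Delta w=0$ on $\Sigma$, we have $H=\partial_\nu q/(2-2q)$. Therefore
\begin{equation}\label{AH}
|A|^2+|H|+|\nabla_\Sigma H|\le Cq\qquad\text{on}\quad\Sigma\cap\{q\le1/2\}.
\end{equation}

\begin{defin}
For $x\in\Sigma$ we set
\[
d(x)=\inf\{|x-y|:\ y\in\Sigma,\ \nabla u(x)\cdot\nabla u(y)\le0\},\qquad\kappa(x)=\big(q(x)+e^{-\sqrt2d(x)}\big)^{1/2}.
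\]
The point $x$ is \emph{$\eps$-regular} if $\kappa\le\eps$ on $\Sigma\cap B(x,1/\eps)$.
\end{defin}

Let $x$ be $\eps$-regular, with $\eps$ small. Two disjoint hypersurfaces with curvature $O(\eps)$ which pass at distance $D$ from each other make an angle $O(\sqrt{\eps D})$. Hence, for a small $c_0>0$, the set $\Sigma\cap B(x,c_0/\eps)$ is covered by ordered graphs of slope less than $1/10$, contained in $\Sigma$ and defined over the disc of radius $2c_0/\eps$ in $T_x\Sigma$. We call them the \emph{sheets} near $x$. Their orientations alternate, so consecutive sheets are at distance at least $\sqrt2|\log\eps|$. By \eqref{AH}, after a dilation by $\eps$ they have mean curvature $O(\eps)$ and are bounded in $C^{2,\alpha}$ for every $\alpha<1$.

Let $d_\pm(x)$ be the distance from $x$ to the next sheet on the side of $\pm\nu(x)$, or $+\infty$ if there is none. We set
\[
\tau_\pm=e^{-\sqrt2d_\pm}\le\eps^2,\qquad\ell_\eps=\log^2\eps .
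\]

Let $\Gamma\ni x$ and $\Gamma'$ be two sheets, let $D=\dist(\cdot,\Gamma')$, and let $y\in\Gamma'$ be the point nearest to $x$. Then
\begin{equation}\label{lapD}
\Delta_\Gamma D(x)=\pm H(x)\pm H(y)-\vartheta D|A(y)|^2+O(\eps|\nabla_\Gamma D|^2),\qquad\tfrac12\le\vartheta\le2,
\end{equation}
and both signs are $+$ when $D=d_+$. Indeed, $\Delta_\Gamma D=\Delta D-\nabla^2D(\nu,\nu)-H\,\nu\cdot\nabla D$. Here $\Delta D=\sum_ik_i/(1+Dk_i)$, where the $k_i$ are the principal curvatures at $y$ for the normal $\nabla D$. The Hessian $\nabla^2D$ is $O(\eps)$ and has $\nabla D$ in its kernel.

In the next two propositions, $o(\cdot)$ refers to $\eps\to0$ and is uniform in all the data.

\begin{proposition}\textbf{(Interaction between sheets)}\label{inter}

\noindent Let $x$ be $\eps$-regular and set $\xi(z)=u(x+z\nu(x))-g(z)$. Then $|\xi(z)|\le C\eps^2e^{\sqrt2|z|}$ for $|z|\le\ell_\eps$, and at $x$ we have
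\begin{align}
H&=12\sqrt2\,(\tau_+-\tau_-)+o(\eps^2),\label{H}\\
\int_{-\ell_\eps}^{\ell_\eps}6gg'^2\xi\,dz&=-c_\star\Big(\tfrac12|A|^2+24(\tau_++\tau_-)\Big)+o(\eps^2),\label{moment}\\
q&\le C(|A|^2+\tau_++\tau_-)+o(\eps^2).\label{qbound}
\end{align}
\end{proposition}

\begin{proof}
We argue along an arbitrary sequence with $\eps\to0$, $x=0$ and $\nu(x)=e_N$. Let $\Gamma_\alpha$ be the sheets meeting $B_{3\ell_\eps}$, numbered in order, with $0\in\Gamma_0$. Let $z_\alpha$ be the signed distance to $\Gamma_\alpha$, with $\nabla z_0(0)=e_N$ and $z_\alpha(0)>0$ for $\alpha\ne0$. With $H$ and $A$ evaluated at the nearest point of $\Gamma_\alpha$,
\begin{equation}\label{lapz}
\Delta z_\alpha=H-z_\alpha|A|^2+O(\eps^3z_\alpha^2).
\end{equation}
The function $U=\prod_\alpha g(z_\alpha)$ has the same sign as $u$ in $B_{3\ell_\eps}$. Using $1-g^2=\sqrt2g'$, \eqref{lapz} and the separation of the sheets, we find
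\[
\Delta U-W'(U)=\sum_\alpha g'(z_\alpha)\Delta z_\alpha\prod_{\beta\ne\alpha}g(z_\beta)+O\Big(\sum_{\alpha\ne\beta}g'(z_\alpha)g'(z_\beta)\Big)=O(\eps^2).
\]
Thus $\phi=u-U$ vanishes on $\Sigma$ and solves $\Delta\phi-(u^2+uU+U^2-1)\phi=O(\eps^2)$. By Lemma \ref{deficit} and \eqref{decay}, $\phi\to0$ uniformly in $B_{2\ell_\eps}$. We claim that
\begin{equation}\label{approx}
|u-U|\le C\eps^2\qquad\text{in}\quad B_{\ell_\eps}.
\end{equation}
Let $x_\eps$ maximize $|\phi(x)|\exp\big(-(|x|-\ell_\eps)_+|\log\eps|^{-1/2}\big)$ on $\overline B_{2\ell_\eps}$, and suppose that the maximum divided by $\eps^2$ tends to infinity. Then $\dist(x_\eps,\partial B_{2\ell_\eps})\to\infty$, and a subsequence of $\phi(x_\eps+\cdot)/\phi(x_\eps)$ converges to a bounded non-zero entire function. Either it solves $\Delta\phi=2\phi$ or, after a rigid motion, it solves $\Delta\phi=W''(g(x_N))\phi$ and vanishes on $\{x_N=0\}$. Both cases are impossible, which proves \eqref{approx}. The bound on $\xi$ follows, because $|U-g(z_0)|\le2\sum_{\alpha\ne0}e^{-\sqrt2z_\alpha}$.

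Write points as $(y,z)\in\R^n\times\R$. Along a subsequence $\eps^{-2}\tau_\pm(0)\to t_\pm$. Locally uniformly on $\Gamma_0$, $\eps^{-2}H$ tends to a bounded function $h(y)$ by \eqref{AH}, and $\eps^{-2}|A|^2$ tends to a constant $a$ by the $C^{2,\alpha}$ bound. Hence $\eps^{-2}(u-g(z_0))$ converges in $C^1_{loc}$ to a function $\Xi$ with
\[
\Delta\Xi-W''(g)\Xi=-(h-az)g',\qquad\Xi(y,0)=0,\qquad\Xi=-2t_+e^{\sqrt2z}+2t_-e^{-\sqrt2z}+O(1).
\]
The last relation follows from \eqref{approx}.

The difference of two horizontal translates of $\Xi$ is bounded. Its component orthogonal to $g'$ in $L^2(dz)$ solves the homogeneous equation, so it is zero by non-degeneracy. The difference therefore has the form $b(y)g'(z)$, and it vanishes at $z=0$. Thus $\Xi$ and $h$ do not depend on $y$.

We multiply the resulting ode by $g'$ and by $g''$, and integrate by parts. Since $g'\sim2\sqrt2e^{-\sqrt2|z|}$ and $(g'')''-W''(g)g''=6gg'^2$, we get
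\[
16(t_+-t_-)=c_\star h,\qquad16\sqrt2(t_++t_-)+\int_\R6gg'^2\Xi=-\frac{c_\star}2a .
\]
These identities give \eqref{H} and, by dominated convergence, \eqref{moment}. Finally, $\Xi$ is determined linearly by $(a,t_+,t_-)$, and $\eps^{-2}q(0)=\eps^{-2}(1-2|\nabla u(0)|^2)\to-2\sqrt2\,\Xi'(0)$. This gives \eqref{qbound}.
\end{proof}

Let $\hat g$ be $g'$ multiplied by an even cut-off equal to 1 for $|z|\le\ell_\eps/2$ and to 0 for $|z|\ge\ell_\eps$. Let $\zeta$ be a Lipschitz function on $\Sigma$ whose support is a compact set of $\eps$-regular points. We define
\[
\hat\zeta=\sum_\alpha(\zeta\circ\pi_\alpha)\,\hat g(z_\alpha),\qquad\Vert\zeta\Vert^2=\int_\Sigma|\nabla\zeta|^2+\eps^2\zeta^2 ,
\]
where at each point the sum runs over the nearby sheets and $\pi_\alpha$ is the nearest point projection onto $\Gamma_\alpha$. We denote by $\zeta_\pm(x)$ the value of $\zeta$ at the point which realizes $d_\pm(x)$.

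\begin{proposition}\textbf{(Second variation)}\label{second}
\[
\Q(\hat\zeta)=c_\star\int_\Sigma\Big[|\nabla\zeta|^2-|A|^2\zeta^2-24\sum_\pm\tau_\pm\zeta(\zeta+\zeta_\pm)\Big]+o(1)\Vert\zeta\Vert^2 .
\]
\end{proposition}

\begin{proof}
Write $\zeta_\alpha=\zeta\circ\pi_\alpha$, $\hat g_\alpha=\hat g(z_\alpha)$ and $\mathcal L=\Delta-W''(u)$. Up to an error smaller than any power of $\eps$,
\begin{equation}\label{Lg}
\mathcal L\hat g_\alpha=g''(z_\alpha)\Delta z_\alpha-3\big(u^2-g^2(z_\alpha)\big)g'(z_\alpha).
\end{equation}
We integrate along normal segments, where the Jacobian is $1+O(\eps\ell_\eps)$.

The diagonal terms of $\Q(\hat\zeta)$ have the form $\int\hat g_0^2|\nabla\zeta_0|^2-\zeta_0^2\hat g_0\mathcal L\hat g_0$. By \eqref{lapz}, \eqref{moment} and $\int zg'g''=-c_\star/2$,
\[
-\int\hat g_0\,\mathcal L\hat g_0\,dz=-c_\star\big(|A|^2+24(\tau_++\tau_-)\big)+o(\eps^2).
\]

For $\alpha\ne\beta$ we have $g'(z_\alpha)g'(z_\beta)\le C\eps^{2|\alpha-\beta|}$. So the mixed terms which involve non-consecutive sheets, or a derivative of $\zeta$, are $o(1)\Vert\zeta\Vert^2$. For each ordered pair of consecutive sheets there remains $-\int\zeta_0\zeta_1\hat g_0\mathcal L\hat g_1$. Suppose that $\Gamma_1$ lies on the side of $\nu$. We may replace $\zeta_1$ by $\zeta_+\circ\pi_0$, at the cost of another term with a derivative of $\zeta$. By \eqref{approx},
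\[
|u^2-g^2(z_1)|\,g'(z_0)g'(z_1)\le C\eps^2g'(z_0)+C\eps^4\ell_\eps .
\]
Dominated convergence then yields
\[
-\int\hat g_0\,\mathcal L\hat g_1\,dz=-12\tau_+\int_\R g'^2e^{\sqrt2z}dz+o(\eps^2)=-24c_\star\tau_++o(\eps^2).
\]
The other side is symmetric.
\end{proof}

\section{Locally stable solutions}\label{sec:stable}

We first recall the integral estimate of \cite{F07}, in a form valid for subsolutions.

\begin{lemma}\label{farina}
Let $\Omega\subset\R^n$ be open and let $v\in L^1_{loc}(\Omega)$ be locally bounded from above. Assume that $-\Delta v\le e^v$ and that $\int e^v\zeta^2\le\int|\nabla\zeta|^2$ for all $\zeta\in C^1_c(\Omega)$. Then, for $1<p<5$ and $\eta\in C^\infty_c(\Omega,[0,1])$,
\[
\int e^{pv}\eta^{2p}\le C_p\int\big(|\nabla\eta|^2+|\Delta\eta|\big)^p .
\]
\end{lemma}

\begin{proof}
Set $a=(p-1)/2<2$ and $\zeta=\eta^p$. For a mollification $\tilde v$ of $v$,
\[
\int e^ve^{2a\tilde v}\zeta^2\le\int|\nabla(e^{a\tilde v}\zeta)|^2=\frac a2\int(-\Delta\tilde v)e^{2a\tilde v}\zeta^2+\int e^{2a\tilde v}\Big(|\nabla\zeta|^2-\frac14\Delta\zeta^2\Big).
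\]
In the limit, $(1-\frac a2)\int e^{pv}\eta^{2p}\le C\int e^{(p-1)v}\eta^{2p-2}(|\nabla\eta|^2+|\Delta\eta|)$. H\"older's inequality concludes the proof.
\end{proof}

\begin{theorem}\textbf{(Curvature and separation estimate)}\label{curv}

\noindent If $x\in\Sigma$ and $u$ is stable in $B(x,r)$, then $\kappa(x)\le C/r$.
\end{theorem}

\begin{proof}
Suppose not. We translate to the origin a point which almost maximizes $\kappa(y)(r-|y-x|)$. This gives solutions $u_k$ and numbers $\eps=\eps_k>0$ such that $u_k(0)=0$, $\kappa(0)\ge\eps/4$, $u_k$ is stable in $B_{k/\eps}$, and $\kappa\le\eps$ in that ball. By Theorem \ref{known} i), a subsequence converges to a 1D monotone profile. Hence $\eps\to0$.

After a dilation by $\eps$, the nodal hypersurfaces pointed at $0$ converge in $C^2_{loc}$, along a subsequence, to a complete, connected, two-sided minimal immersion $S$. Proposition \ref{second}, applied with $\zeta\ge0$, shows that $S$ is stable. By Theorem \ref{known} ii) it is a hyperplane, and so $|A(0)|=o(\eps)$. In view of \eqref{qbound} and $\kappa(0)\ge\eps/4$, we may assume, changing the sign of $u_k$ if necessary, that $\tau_+(0)\ge c\eps^2$.

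We regard $D=d_+$ as a function on the dilated sheet, without rescaling its values. Then \eqref{lapD} is a linear equation for $D>0$ with bounded coefficients and bounded right-hand side. We apply Harnack's inequality and gradient estimates along chains of balls. Since $D(0)\le C|\log\eps|$, the neighbouring sheet continues over every compact subset of $S$, and $D+|\nabla D|=O(|\log\eps|)$ there. By \eqref{lapD} and \eqref{H}, the function $v_k=\log(48\eps^{-2}\tau_+)$ satisfies
\[
-\Delta v_k\le e^{v_k}+o(1),\qquad v_k\le\log48,\qquad v_k(0)\ge-C .
\]
So a subsequence converges in $L^1_{loc}(\R^n)$ to a function $v\le\log48$ with $-\Delta v\le e^v$.

We now use Proposition \ref{second} with the same non-negative function on the two sheets. In the limit we get $\int e^v\zeta^2\le\int|\nabla\zeta|^2$. Lemma \ref{farina} gives $\int_{B_R}e^{4v}\le CR^{n-8}$, which is absurd as $R\to+\infty$.
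\end{proof}

\section{Logarithmic index: finiteness of the energy}\label{sec:energy}

In Sections \ref{sec:energy}--\ref{sec:toda} we assume $\gamma_u<+\infty$, and constants may depend on $u$. We first locate the instability, by a covering argument of the kind used in \cite{So}.

\begin{lemma}\label{points}
There is a set $P=\{0\}\cup P^*$, with $P^*\subset\R^N\setminus B_1$, such that
\begin{gather}
\#(P\cap B_R)\le C\log R\qquad\text{for }R\ge2,\label{count}\\
\kappa(x)\le\frac{C(N)}{\delta(x)}\quad\text{on }\Sigma,\qquad\text{where }\delta=\dist(\cdot,P).\label{kd}
\end{gather}
\end{lemma}

\begin{proof}
For $x\ne0$ let $s(x)$ be the supremum of the $r\le|x|/8$ such that $u$ is stable in $B(x,r)$. This function is positive and continuous. In each shell $\{2^j\le|x|\le2^{j+1}\}$, $j\ge0$, we choose points $p_1,p_2,\dots$ as follows: $p_i$ minimizes $s$ among the points of the shell with
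\[
10\,s(x)\le\dist\big(x,\{0,p_1,\dots,p_{i-1}\}\big),
\]
as long as there are any. The numbers $s(p_i)$ are non-decreasing, so the balls $B(p_i,\frac54s(p_i))$ are disjoint. Since $u$ is unstable in each of them, the process stops.

Let $P^*$ be the set of all chosen points. Balls from different shells with $j$ of the same parity are disjoint, hence $\#(P^*\cap B_R)\le2I(3R)$. By construction $s\ge\delta/10$ outside $B_1$, and Theorem \ref{curv} gives \eqref{kd} there. In $B_1$ it holds because $\kappa\le\sqrt2$.
\end{proof}

\begin{defin}
A radius $R$ is \emph{$M$-good} if
\[
\#\{p\in P^*:\ |\log(|p|/R)|\le s\}\le Ms\qquad\text{for every }s>0 .
\]
\end{defin}

If $R$ is $M$-good, no $p\in P^*$ has $|\log(|p|/R)|<1/M$, and every $R'$ with $|\log(R'/R)|\le1/(2M)$ is $2M$-good. For $M$ large and $T\ge1$,
\begin{equation}\label{HL}
\big|\{t\in[0,T]:\ e^t\text{ is not $M$-good}\}\big|\le CT/M .
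\end{equation}
Indeed, for $s\ge T$ the condition follows from \eqref{count}. For $s<T$ we apply the Hardy-Littlewood weak type inequality to the counting measure of the numbers $\log|p|\le2T$.

By \eqref{kd}, every $x\in\Sigma\setminus P$ is $(C/\delta(x))$-regular. We fix a large $\delta_0$ and a small $c_1$ so that the sheets near $x$ are defined in $B(x,2c_1\delta(x))$ whenever $\delta(x)\ge\delta_0$. For $K\ge1$, we call $(x,y)\in\Sigma\times\Sigma$ a \emph{$K$-pair} if
\begin{equation}\label{constraints}
\delta(x)\ge\delta_0,\qquad|x-y|\le c_1\delta(x),
\end{equation}
and $y$ lies on the $K$-th sheet after that of $x$, on either side. Under \eqref{constraints} the integer $K$ is locally constant in $(x,y)$. The separation of the sheets gives
\begin{equation}\label{lower}
|x-y|\ge K\big(\sqrt2\log\delta(x)-C\big).
\end{equation}

\begin{proposition}\textbf{(Close sheets stay close)}\label{persist}

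\noindent There is a constant $C_1$, and for every $M$ there are $\theta,R_*>0$, with the following property. Let $K\ge1$, let $R_0\ge R_*$ be $M$-good, and let $(x_0,y_0)$ be a $K$-pair with $|x_0|=R_0$ and $|x_0-y_0|\le\theta R_0$. Then for every sufficiently large $R$ there is a $K$-pair $(x,y)$ with
\[
|x|=R,\qquad\delta(x)\ge R^{3/4},\qquad|x-y|\le C_1\log R .
\]
\end{proposition}

\begin{proof}
Set $r_0=R_0$, and $r_p=|p|\min\{1,(R_0/|p|)^{1/5}\}$ for $p\in P^*$. We define
\begin{align*}
b_1(x)&=-\log|x|+\sum_{p\in P^*}\Big(\frac{|p|^{1/2}}{|x-p|^{1/2}}-1\Big),&G_1(x)&=\frac1{|x|^2}+\sum_{p\in P^*}\frac{|p|^{1/2}}{|x-p|^{5/2}},\\
b_2(x)&=\sum_{p\in P}\frac{r_p^{1/2}}{|x-p|^{1/2}},&G_2(x)&=\sum_{p\in P}\frac{r_p^{1/2}}{|x-p|^{5/2}}.
\end{align*}
The terms of $b_1$ with $|p|>2|x|$ are $O(|x|/|p|)$. By \eqref{count}, the series converge and $b_1\ge-C\log(2+|x|)$. Since $R_0$ is $M$-good, $b_1(x_0)\le C_M\log R_0$ and $b_2(x_0)\le C_M$. Moreover $G_1\ge\frac14\delta^{-2}$. Since $n\ge3$, the trace on any hyperplane $T$ satisfies
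\begin{equation}\label{trace}
\tr_T\nabla^2b_i\le-\tfrac14G_i,\qquad i=1,2 .
\end{equation}

Let $\rho=\theta R_0$ and $b=C_*b_1+\rho b_2$. We shall choose first $C_*=C_*(N)$, then $\theta$, then $R_*$. In particular we assume $\log R_0\le\rho$. Let $(x,y)$ minimize $|x-y|+b(x)$ on the compact set of $K$-pairs with $|x|\le R$, and set $X=1+|x|/R_0$. Comparison with $(x_0,y_0)$ gives
\begin{equation}\label{compare}
|x-y|+\rho b_2(x)\le C_M\rho+C\log(2+|x|)\le C_M'\rho(1+\log X).
\end{equation}
Hence $|x-p|\ge c_Mr_p(1+\log X)^{-2}$ for every $p\in P$. With $p=0$ this shows that $|x|\ge c_MR_0$. For $|p|\ge|x|/2$ we then have $r_p\ge c_MR_0X^{4/5}$, while the other points are at distance at least $|x|/2$ from $x$. It follows that, for $R_*$ large,
\begin{equation}\label{interior}
\delta(x)\ge c_MR_0X^{3/4}\ge|x|^{3/4},\qquad|x-y|+\rho b_2(x)\le C_M\theta\,\delta(x).
\end{equation}
For $\theta$ small, both inequalities in \eqref{constraints} are therefore strict.

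Suppose that $|x|<R$. Let $\Gamma\ni x$ and $\Gamma'\ni y$ be the two sheets and let $D=\dist(\cdot,\Gamma')$. The function $D+b$ has a local minimum on $\Gamma$ at $x$, so $|\nabla_\Gamma D|\le|\nabla b|$ there. By \eqref{lapD}, \eqref{trace} and $|H|\le C(N)\delta^{-2}$,
\[
0\le\Delta_\Gamma(D+b)\le C(N)\big(\delta^{-2}+\delta^{-1}|\nabla b|^2\big)-\tfrac14\big(C_*G_1+\rho G_2\big).
\]
We fix $C_*$ so that $C(N)\delta^{-2}\le\frac18C_*G_1$. By \eqref{count} and \eqref{interior},
\[
\delta^{-1}|\nabla b_1|^2\le C|x|\,\delta^{-4}\log^2|x|\le C|x|^{-1/2}\log^2|x|\;G_1 .
\]
By the Cauchy-Schwarz inequality and \eqref{interior},
\[
\delta^{-1}\rho^2|\nabla b_2|^2\le\delta^{-1}\rho^2b_2G_2\le C_M\theta\rho\,G_2 .
\]
For $\theta$ small and $R_*$ large these inequalities are contradictory. Hence $|x|=R$. The conclusion follows from \eqref{interior} and the first inequality in \eqref{compare}, where $C$ depends neither on $K$ nor on $M$.
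\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Fix an integer $K>C_1$. By \eqref{lower}, a $K$-pair with $\delta(x)\ge R^{3/4}$ has $|x-y|\ge K\log R$ for large $R$. So the hypothesis of Proposition \ref{persist} is never satisfied for this $K$.

By \eqref{HL}, for some $M$ there are arbitrarily large $M$-good radii $R$. All radii in the shell $\{|\log(|x|/R)|\le1/(2M)\}$ are $2M$-good. Thus, for a fixed small $\theta$, every ball of radius $\theta R/4$ in this shell meets at most $K$ sheets. The part of $\Sigma$ in a slightly thinner shell is then covered by $CR^n$ unit balls. By \eqref{decay}, the energy in a still thinner shell is at most $CR^n$. Hence for some $r$ comparable to $R$ we have $\frac d{dr}\mathcal E(u,B_r)\le Cr^{n-1}$. The monotonicity formula gives
\[
n\,\mathcal E(u,B_r)\le r\frac d{dr}\mathcal E(u,B_r)\le Cr^n .
\]
Since $r$ is arbitrarily large, $L_u<+\infty$.
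\end{proof}

\section{The limit cones}\label{sec:cones}

Let $R_k\to+\infty$ be $M$-good. Along a subsequence, $P/R_k$ converges to a set $P_\infty\ni0$ which is locally finite in $\R^N\setminus\{0\}$ and does not meet the unit sphere.

\begin{proposition}\textbf{(Structure of the limit at good radii)}\label{cone}

\noindent Along a further subsequence, the varifold $V$ of Theorem \ref{known} iv) is an integer multiple $m\,\mathcal C$ of a minimal cone $\mathcal C$ which is smooth and embedded outside the origin. On compact subsets of $\R^N\setminus P_\infty$, the set $\Sigma/R_k$ consists of $m$ ordered graphs converging to $\mathcal C$ in $C^{2,1/2}$.
\end{proposition}

\begin{proof}
We use only \eqref{kd} and $L_u<+\infty$. A unit ball centered on $\Sigma$ carries a definite amount of energy. By the monotonicity formula and \eqref{decay}, $\Sigma/R_k$ converges locally in the Hausdorff distance to the support $\mathcal C$ of $V$.

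Away from $P_\infty$, Lemma \ref{deficit} shows that $u$ is asymptotic to a 1D monotone profile near each zero. Together with \eqref{decay}, this shows that each sheet carries the energy $c_\star+o(1)$ per unit area. So the number of sheets is locally bounded. The sheets converge to ordered minimal graphs, which coincide or are disjoint by the strong maximum principle. The multiplicity of $V$ is the number of sheets with the same limit.

In particular the cone $\mathcal C$ is smooth and embedded near the unit sphere, hence outside the origin. Its link is two-sided, and it is connected by Theorem \ref{known} v). So the multiplicity is constant.
\end{proof}

\begin{proposition}\textbf{(Confinement near a hyperplane)}\label{slab}

\noindent Assume that, along one sequence of $M$-good radii, $V$ is a hyperplane of multiplicity $m\ge2$. Then, up to a rotation,
\[
\Sigma\subset\big\{(y,x_N)\in\R^n\times\R:\ |x_N|\le C\log^2(2+|y|)\big\}.
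\]
\end{proposition}

\begin{proof}
We have $L_u=m\ell_{min}$. By \eqref{HL} we may enlarge $M$ so that $[r^2,r^4]$ contains an $M$-good radius for every large $r$.

\smallskip
\emph{Step 1: the zero set near a good sphere.} Proposition \ref{persist} applies with $K=m-1$. So every large sphere $\partial B_R$ carries an $(m-1)$-pair of length at most $C_1\log R$. Along any sequence of $M$-good radii, the limit cone then has multiplicity at least $m$ and density $m$ at the origin. It is therefore a hyperplane of multiplicity $m$.

Let $R$ be large and $M$-good. In coordinates depending on $R$, we have $|x_N|=o(R)$ on $\Sigma\cap B_{5R}$. Over an annulus $\{||y|-R|<cR\}$ this set consists of graphs $f_1<\dots<f_m$, which are $o(1)$ in $C^{2,1/2}$ after rescaling. The difference $f_m-f_1$ solves a uniformly elliptic equation with right-hand side $O(R^{-2})$. By Harnack's inequality, $f_m-f_1\le C\log R$ on a thinner annulus.

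\smallskip
\emph{Step 2: the zero set inside the sphere.} Set $\eta=R^{-2}$. We rescale to the unit disc and apply the implicit function theorem. This gives functions $h^\pm$ on $\{|y|\le R\}$, equal to $f_1$ on the boundary, whose graphs have mean curvature $\pm5\eta$ for the upward normal. They satisfy
\[
|\nabla h^\pm|+R|D^2h^\pm|=o(1),\qquad|h^+-h^-|\le C .
\]
Let $Z$ be the normal tube over the graph of $h^+$ in which the signed distance $z$ ranges over $[-2\log R,R]$. There $\Delta z\ge5\eta-o(\eta)|z|$. Since $W''(g)=2-3\sqrt2g'$, the function $\underline u=g(z+1)-\eta$ satisfies
\[
\Delta\underline u-W'(\underline u)=g'(z+1)\big(\Delta z-3\sqrt2\eta\big)+2\eta+O(\eta^2)>0 .
\]

We may suppose that $u>0$ above $\Sigma\cap B_{5R}$. We compare $\underline u$ with $u(\cdot+ae_N)$ on $Z$, for $C_2\log R\le a\le R$. On the bottom of $Z$ we have $\underline u<-1$. On the rest of $\partial Z$ we have $u(\cdot+ae_N)>1-\eta>\underline u$ if $C_2$ is large, by Step 1 and \eqref{decay}. For $a=R$ this inequality holds on all of $Z$. As $a$ decreases there can be no first contact, because $\underline u$ is a strict subsolution.

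Since $\underline u>0$ on the graph of $h^+$, the set $\Sigma\cap B_R$ lies below $h^++C_2\log R$. In the same way it lies above $h^--C_2\log R$.

\smallskip
\emph{Step 3: a single hyperplane.} Given a large $r$, we apply Step 2 with $R\in[r^2,r^4]$. On $\{|y|\le r\}$, $h^+$ differs from an affine function by at most 1. Since $B_r$ contains a fixed point of $\Sigma$, there is a unit vector $e_r$ with
\[
\Sigma\cap B_r\subset\{|x\cdot e_r|\le C\log r\}.
\]
Let $\alpha_r$ be the angle between $e_r^\perp$ and $e_{2r}^\perp$. By \eqref{decay}, all but a bounded part of the energy in $B_{r/2}$ lies in the intersection of two slabs of width $C\log r$ around these hyperplanes. Hence
\[
cr^n\le\mathcal E(u,B_{r/2})\le C\,\frac{r^{n-1}\log^2r}{\sin\alpha_r},
\]
that is, $\alpha_r\le Cr^{-1}\log^2r$. Summing over dyadic values of $r$ concludes the proof.
\end{proof}

\section{One-dimensional symmetry}\label{sec:toda}

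This section contains the proof of Theorem \ref{main} ii). We fix numbers
\[
\liminf_{R\to+\infty}\frac{I(R)}{\log R}<\gamma'<\gamma<\frac1{T_0}<\gamma(N).
\]
By \eqref{const} there is a non-negative $\varphi\in C^\infty_c(0,T_0)$ such that
\begin{equation}\label{phi}
\int\varphi'^2+\Big(\frac{(n-2)^2}4-(n-1)\Big)\varphi^2<0 .
\end{equation}

\subsection{Choice of the radii and reduction to parallel layers}

\begin{lemma}\label{pliss}
For some $M$ there are $M$-good radii $R_k\to+\infty$ such that, for every $s>0$ and all large $k$,
\begin{equation}\label{forward}
\ind\big(u,\{R_k<|x|<e^sR_k\}\big)\le\gamma(s+2).
\end{equation}
\end{lemma}

\begin{proof}
This is the usual rising sun argument. Let $\Phi(j)=I(e^j)-\gamma j$, and let $T$ be a large integer with $\Phi(T)\le-(\gamma-\gamma')T$. The function $\Phi^*(J)=\max_{J\le j\le T}\Phi(j)$ decreases from $J$ to $J+1$ only if $\Phi^*(J)=\Phi(J)$, and then by at most $\gamma$. So at least $(1-\gamma'/\gamma)T$ integers $J\in[0,T)$ satisfy
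\[
I(e^j)-I(e^J)\le\gamma(j-J)\qquad\text{for }J\le j\le T .
\]
By \eqref{HL}, for $M$ large one of the corresponding intervals $[J,J+1]$ contains a point $t\in[\sqrt T,T-\sqrt T]$ such that $e^t$ is $M$-good. We take these radii $e^t$ as $T\to+\infty$. Then \eqref{forward} holds because the index is superadditive on disjoint open sets.
\end{proof}

We apply Proposition \ref{cone} to these radii. Suppose that $\mathcal C$ is not a hyperplane, and let $\varphi_1>0$ be the first eigenfunction of $-\Delta-|A|^2$ on its link. By Theorem \ref{known} v) and \eqref{phi}, the functions
\[
\zeta_j(x)=|x|^{-\frac{n-2}2}\varphi(\log|x|-jT_0)\,\varphi_1(x/|x|),\qquad j\ge0,
\]
have disjoint supports and satisfy $\int_{\mathcal C}|\nabla\zeta_j|^2-|A|^2\zeta_j^2<0$. Since $n\ge3$, we can cut them off near $P_\infty$ and keep this inequality. We transplant them to one of the $m$ graphs and apply Proposition \ref{second}. For large $k$, the index in \eqref{forward} is then at least $s/T_0-1$. This is impossible for large $s$.

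So $\mathcal C$ is a hyperplane and $L_u=m\ell_{min}$. If $m=1$, Theorem \ref{known} iii) concludes the proof. \emph{We assume from now on that $m\ge2$, and look for a contradiction.}

\subsection{The equations for the gaps}

We use the coordinates of Proposition \ref{slab} and write $\delta(y)=\delta((y,0))$. Consider the points $y\in\R^n$ with $|y|$ large and $\delta(y)>|y|^{1/2}$. Over this set $\Sigma$ has curvature $O(1/\delta)$ and height $O(\log^2|y|)$, so it consists locally of graphs $f_i$ of small slope. Since $H=O(\delta^{-2})$, interior estimates give
\begin{equation}\label{slope}
|\nabla f_i|\le C\delta^{-1}\log^2|y|,\qquad|D^2f_i|\le C\delta^{-1}.
\end{equation}

The number of graphs is locally constant. At distance about $|y|$ from the origin we have excluded $O(\log|y|)$ balls of radius $O(|y|^{1/2})$. Seen from a point with $\delta(y)\ge|y|^{2/3}$, they cover a vanishing fraction of the directions. So all such points can be joined by polygonal paths avoiding the excluded balls. Over them the number of graphs is therefore the same as at the radii $R_k$, namely $m$. We order them as $f_1<\dots<f_m$.

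Let $\chi$ be a smooth cut-off which vanishes on a large ball and on $\{\delta\le|y|^{2/3}\}$, equals 1 on $\{\delta\ge3|y|^{2/3}\}$ outside a larger ball, and satisfies $|\nabla\chi|^2+|D^2\chi|\le C|y|^{-4/3}$. We set
\[
v_i=\chi\,\big(\log48-\sqrt2(f_{i+1}-f_i)\big),\qquad1\le i\le m-1 .
\]
These functions are smooth on $\R^n$ and are $O(\log^2|y|)$. By \eqref{slope}, vertical gaps and distances differ by $o(1)$, and $\Delta f_i$ agrees with the mean curvature operator up to $o(\delta^{-2})$. Thus \eqref{H} and \eqref{kd} give, on $\{\delta>3|y|^{2/3}\}$ and as $|y|\to+\infty$,
\begin{equation}\label{toda}
-\Delta v_i=e^{v_i}-\tfrac12\big(e^{v_{i-1}}+e^{v_{i+1}}\big)+o(\delta^{-2}),\qquad e^{v_i}\le C\delta^{-2},
\end{equation}
with the convention $e^{v_0}=e^{v_m}=0$.

We pass to the variables $y=e^t\omega$, $\omega\in\esse^{n-1}$. We set $Y_i=v_i+2t$ and $F_i=|y|^2\Delta v_i$, so that
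\begin{equation}\label{cyl}
\partial_t^2Y_i+(n-2)\partial_tY_i+\Delta_\omega Y_i=2(n-2)+F_i .
\end{equation}
A bar denotes the mean over $\omega$, and $Z_t=(t,t+1)\times\esse^{n-1}$. The points of $P$ near the scale $e^t$ are counted by
\[
\mu(t)=1+\sum_{p\in P^*}e^{-|t-\log|p||/2}.
\]
We have $\mu(t')\le e^{|t-t'|/2}\mu(t)$ and $\mu(t)\le C(1+|t|)$. Since $R_k$ is $M$-good, $t_k=\log R_k$ satisfies
\begin{equation}\label{mu}
\int_{t_k-s}^{t_k+s}\mu\le C(1+s)\qquad\text{for every }s>0 .
\end{equation}

\begin{lemma}\label{bounds}
For $0<\lambda\le1/2$ and every $t$,
\[
|F_i|\le C\Big(\frac{|y|}\delta\Big)^{5/2},\qquad\int_{Z_t\cap\{\delta\le\lambda|y|\}}|F_i|\le C\lambda^{1/2}\mu(t),\qquad\int_{Z_t}|Y_i-\overline Y_i|\le C\mu(t).
\]
\end{lemma}

\begin{proof}
Where \eqref{toda} holds, it gives the first bound. In the transition region of $\chi$, \eqref{slope} gives $|\Delta v_i|\le C\delta^{-2}\log^2|y|$, and the logarithm is absorbed by $(|y|/\delta)^{1/2}$. The second bound follows by integration, since $n\ge3$. In particular $\int_{Z_t}|F_i|\le C\mu(t)$.

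The function $v_i-\overline v_i$ is the potential of $-\Delta v_i$ for the kernel
\[
c_n\big(|y-y'|^{2-n}-\max\{|y|,|y'|\}^{2-n}\big).
\]
Indeed, the difference of the two is harmonic in $\R^n$, grows sublinearly and has zero spherical means. In the cylindrical variables this kernel acts on $F_i$, and its norm in $L^1(d\omega)$ is at most $Ce^{-|t-t'|}$. Since $\int e^{-|t-t'|}\mu(t')\,dt'\le C\mu(t)$, the third bound follows.
\end{proof}

The next lemma shows that the first two sheets do interact at the radii $R_k$.

\begin{lemma}\label{nontrivial}
The sequence $\overline Y_1(t_k)$ is bounded from below.
\end{lemma}

\begin{proof}
We omit the index 1. Since $v$ vanishes near the origin, \eqref{cyl} gives
\begin{equation}\label{mean}
\overline Y'(t)=2+\int_{-\infty}^te^{-(n-2)(t-t')}\,\overline F(t')\,dt' .
\end{equation}
Let $F^-$ be the negative part of $F$. For $s\le t_k$ we obtain
\[
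\overline Y(t_k)-\overline Y(s)\ge2(t_k-s)-\int_s^{t_k}\overline{F^-}\,dt'-\int_{-\infty}^se^{t'-s}\,\overline{F^-}\,dt' .
\]
Fix a small $\lambda$. By Lemma \ref{bounds}, the last integral is at most $C\lambda^{-5/2}+C\lambda^{1/2}\mu(s)$.

By \eqref{toda} there is $s_\lambda$ such that $F^-\le\min\{e^Y+\lambda,\,C\lambda^{-5/2}\}$ on the set $\{\delta\ge\lambda|y|,\ t\ge s_\lambda\}$. Choose $\Lambda$ with $e^{-\Lambda/2}\le\lambda$ and $\Lambda\ge2C\lambda^{-7/2}$. At the points of this set where $\overline Y\le-\Lambda$, either $Y\le-\Lambda/2$ or $|Y-\overline Y|\ge\Lambda/2$. In both cases
\[
F^-\le2\lambda+\lambda|Y-\overline Y| .
\]
Hence, if $s\ge s_\lambda$ and $\overline Y\le-\Lambda$ on $[s,t_k]$, Lemma \ref{bounds} and \eqref{mu} give
\[
\overline Y(t_k)-\overline Y(s)\ge2(t_k-s)-C\lambda^{1/2}(1+t_k-s)-C\lambda^{-5/2}\ge-C_\lambda ,
\]
provided $\lambda$ was chosen small enough. If $\overline Y(t_k)\le-\Lambda$, we take the smallest such $s$. Then $s=s_\lambda$ or $\overline Y(s)=-\Lambda$, and the claim follows.
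\end{proof}

\subsection{The limit Toda system and the end of the proof}

\emph{Step 1: passage to the limit.} By Lemma \ref{bounds}, \eqref{mu} and \eqref{mean}, the functions $Y_i(t_k+\cdot)-\overline Y_i(t_k)$ are bounded in $L^1_{loc}$. The functions $F_i(t_k+\cdot)$ are bounded in $L^{9/8}_{loc}$, and locally uniformly away from $P_\infty$. Moreover $Y_i(t_k+\cdot)$ is locally bounded from above away from $P_\infty$.

Along a subsequence, each function $v_i(R_ky)+2t_k$ therefore has one of two behaviours. Either it converges weakly in $W^{2,9/8}_{loc}(\R^n\setminus\{0\})$ and locally uniformly away from $P_\infty$, or it tends to $-\infty$ locally uniformly away from $P_\infty$. By Lemma \ref{nontrivial} the first case holds for $i=1$. Let $l$ be the largest integer such that it holds for $i=1,\dots,l$. We keep the names $v_i$, $Y_i$ for the limits. They satisfy, in $\R^n\setminus\{0\}$,
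\begin{equation}\label{limit}
-\Delta v_i=\sum_{j=1}^la_{ij}e^{v_j},\qquad e^{v_i}\le C\dist(\cdot,P_\infty)^{-2}.
\end{equation}
Here $a$ is the positive definite tridiagonal matrix with $a_{ii}=1$ and $a_{i,i\pm1}=-\frac12$.

Let $\zeta$ be a compactly supported Lipschitz function with $\int|\nabla\zeta|^2-e^{v_i}\zeta^2<0$. We may take $\zeta\ge0$ and cut it off near $P_\infty$. We transplant it to both graphs $f_i$ and $f_{i+1}$. Proposition \ref{second} then gives a negative direction for $\Q$ when $k$ is large. By \eqref{forward},
\begin{equation}\label{limindex}
\begin{gathered}
\text{for each $i$, the annulus $\{1<|y|<e^s\}$ contains at most $\gamma(s+2)$}\\
\text{disjoint supports of such functions.}
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the limit is smooth in $\{|y|>1\}$.} By \eqref{limindex}, each $v_i$ satisfies the stability inequality in a punctured neighbourhood of any $p\in P_\infty$ with $|p|>1$. Also $-\Delta v_i\le e^{v_i}$. We apply Lemma \ref{farina} with exponent $n/2$ and with cut-offs vanishing on smaller and smaller balls around $p$. The right-hand side stays bounded, so $e^{v_i}\in L^{n/2}$ near $p$. By \eqref{limit}, $v_i\in W^{2,n/2}\subset W^{1,n}$ there. Trudinger's inequality shows that $e^{v_i}$ is integrable to every power, and so $v_i$ is smooth.

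\smallskip
\emph{Step 3: the limit is asymptotically homogeneous.} We use the Emden-Fowler energy, as is done in \cite{BV} for a single equation. Set $Y=(Y_1,\dots,Y_l)$, $|\xi|_a^2=\xi\cdot a^{-1}\xi$ and $\beta_i=i(l+1-i)$, so that $\sum_ja_{ij}\beta_j=1$. By \eqref{limit}, the function
\[
E(t)=\int_{\esse^{n-1}}\frac12|\partial_tY|_a^2-\frac12|\nabla_\omega Y|_a^2+\sum_{i=1}^l\big(e^{Y_i}-2(n-2)\beta_iY_i\big)
\]
satisfies, for $t>0$,
\[
E'=-(n-2)\int_{\esse^{n-1}}|\partial_tY|_a^2,\qquad E\ge-C-C\int_{\esse^{n-1}}|\nabla_\omega Y|^2 .
\]

We may assume that $\mu(t_k+\cdot)$ converges to a function $\mu_\infty$. By \eqref{mu}, $\mu_\infty$ is bounded along some sequence $s_j\to+\infty$. The cylinder $(s_j-2,s_j+3)\times\esse^{n-1}$ is close to a bounded number of points of $P_\infty$. There $Y-\overline Y$ is bounded in $L^1$ by Lemma \ref{bounds}, and $e^{Y_i}$ is bounded in $L^p$ for each $p<n/2$ by \eqref{limit}. We take $p=2n/(n+2)$. Elliptic estimates and Sobolev's inequality bound $\nabla_\omega Y$ in $L^2(Z_{s_j})$. The non-increasing function $E$ is therefore bounded from below, and
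\begin{equation}\label{L2}
\int_1^{+\infty}|\overline Y_1'|^2\,dt<+\infty .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The spherical mean of the first equation in \eqref{limit} gives
\[
\overline{e^{Y_1}}\ge2(n-2)-\overline Y_1''-(n-2)\overline Y_1' .
\]
Let $\zeta_j=|y|^{-(n-2)/2}\varphi(\log|y|-jT_0)$. We integrate by parts and use \eqref{L2}. As $j\to+\infty$,
\[
\frac1{|\esse^{n-1}|}\int|\nabla\zeta_j|^2-e^{v_1}\zeta_j^2\le\int\varphi'^2+\Big(\frac{(n-2)^2}4-2(n-2)\Big)\varphi^2+o(1).
\]
Since $2(n-2)\ge n-1$, this is negative for all large $j$ by \eqref{phi}. So $\{1<|y|<e^s\}$ contains $s/T_0-O(1)$ disjoint supports of negative directions. This contradicts \eqref{limindex} and proves Theorem \ref{main} ii). \qed

\begin{remark}
For $N=4$ we have $2(n-2)=n-1$. In that dimension parallel layers and non-flat cones lead to the same threshold, so the exact constant in Step 4 is needed.
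\end{remark}

\appendix

\section{Saddle-type solutions: optimality of the constant}\label{app:saddle}

Here we prove Theorem \ref{main} iii). Write $\R^N=\R^{N_1}\times\R^{N_2}$ with $N_1,N_2\ge2$, and let $r_1,r_2$ be the two radial variables. For $N_1=N_2$, saddle-type solutions were built by X. Cabr\'e and J. Terra \cite{CT}. The following construction also covers odd dimensions.

\begin{lemma}\label{saddle}
There is a solution $u=u(r_1,r_2)$ of \eqref{AC} with $u(0)=0$ which is strictly increasing in $r_1$, strictly decreasing in $r_2$, and stable in $B(x,|x|/2)$ for every $x\ne0$.
\end{lemma}

\begin{proof}
Let $a$ be smooth and non-decreasing, with $a=0$ on $(-\infty,0]$ and $a=1$ on $[1,+\infty)$. For $R>0$ and $\lambda\in[0,1]$ set $a_1=\lambda a(r_1-R)$ and $a_2=(1-\lambda)a(r_2-R)$.

Let $\mathcal K$ be the set of $C_0$-Lipschitz functions $v(r_1,r_2)$ with values in $[-1,1]$ which are non-decreasing in $r_1$ and non-increasing in $r_2$. It is convex, and compact for locally uniform convergence. For $v\in\mathcal K$ let $\tilde v$ be the bounded solution of
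\[
(-\Delta+2+a_1+a_2)\tilde v=3v-v^3+a_1-a_2\qquad\text{in }\R^N .
\]
By the maximum principle $|\tilde v|\le1$, and then $|\nabla\tilde v|$ is bounded by a dimensional constant, which we take as $C_0$. In $\{x_1>0\}$ we have
\[
(-\Delta+2+a_1+a_2)\partial_1\tilde v=3(1-v^2)\partial_1v+(1-\tilde v)\partial_1a_1\ge0 ,
\]
and $\partial_1\tilde v=0$ on the boundary. Hence $\partial_1\tilde v\ge0$ there. The variable $r_2$ is treated in the same way, so $\tilde v\in\mathcal K$.

Let $\tilde\lambda$ be the point of $[0,1]$ nearest to $\lambda-v(0)$. By the Schauder-Tychonoff theorem, the map $(v,\lambda)\mapsto(\tilde v,\tilde\lambda)$ has a fixed point. It solves
\[
-\Delta v=v-v^3+a_1(1-v)-a_2(1+v).
\]
Suppose $\lambda=1$. Then $h(r_1)=\lim_{r_2\to+\infty}v$ is a non-decreasing radial solution. Its limit at infinity is a zero of $1-h^3$, hence equal to 1. The function $\frac12h'^2-W(h)$ is non-positive at $0$, tends to $0$ at infinity, and has derivative at most $-(N_1-1)h'^2/r_1$. So $h\equiv1$ and $v\equiv1$, which gives $\tilde\lambda=0$, a contradiction. The case $\lambda=0$ is symmetric. Therefore $0<\lambda<1$, and so $v(0)=0$.

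By the strong maximum principle, $\partial_1v>0$ in $\{x_1>0\}$ and $\partial_Nv<0$ in $\{x_N>0\}$. In $B_R$ the function $v$ solves \eqref{AC}, so it is stable in the two corresponding half-balls.

Letting $R\to+\infty$ we get an entire solution $u\in\mathcal K$ with $u(0)=0$. It is stable in these two half-spaces and in their images under $O(N_1)\times O(N_2)$. Every ball $B(x,|x|/2)$ lies in one of them. In particular $u\not\equiv0$. If one of the monotonicities were not strict, $u$ would depend on a single radial variable, and $u(0)=0$ would force $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Let $u$ be given by Lemma \ref{saddle}. By Theorem \ref{curv}, \eqref{kd} holds with $P=\{0\}$. In the $(r_1,r_2)$ plane the zero set is an increasing curve. So $\Sigma\cap B_R$ is covered by $CR^n$ unit balls, and $L_u<+\infty$ by \eqref{decay}.

Proposition \ref{cone} applies to every sequence of radii. By symmetry the limit is the cone
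\[
\mathcal C=\{(N_2-1)r_1^2=(N_1-1)r_2^2\}.
\]
Its multiplicity is 1, because $u$ is strictly monotone along the normals to $\mathcal C$. On this cone $|A|^2=(n-1)/|x|^2$, and the first non-zero eigenvalue of the Laplacian on its link is $n-1$. By \eqref{const} and Proposition \ref{second}, $u$ is unstable in every sufficiently distant annulus of fixed logarithmic width greater than $1/\gamma(N)$. Hence $\liminf I(R)/\log R\ge\gamma(N)$.

For the upper bound fix a large $T$. Let $\Omega_j=\{jT^2-T<\log|x|<(j+1)T^2+T\}$ for $j\ge1$, and let $\Omega_0=\{|x|<e^{T^2+T}\}$. Choose $\chi_j\in C^\infty_c(\Omega_j)$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CT^{-2}(1+|x|^2)^{-1}$. Then
\[
\Q(\psi)\ge\sum_j\mathcal Q'(\chi_j\psi),\qquad\text{where}\quad\mathcal Q'(\psi)=\Q(\psi)-\frac C{T^2}\int\frac{\psi^2}{1+|x|^2}.
\]
So $I(R)$ is at most the sum of the indices of $\mathcal Q'$ in the sets $\Omega_j$ which meet $B_R$.

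We estimate these indices as $j\to+\infty$ by the decomposition used in \cite{DKW2,CM}. The zeros near $\Omega_j$ are $\eps$-regular, with $\eps=Ce^{T-jT^2}$. For $\psi\in C^1_c(\Omega_j)$ write $\psi=\hat\zeta+\psi^\perp$, where $\psi^\perp$ is orthogonal to $\hat g$ on each normal segment. The operator $-\partial_z^2+W''(g)$ has a spectral gap above its kernel $\R g'$, and $W''(u)\ge1$ far from $\Sigma$. Therefore $\Q(\psi^\perp)\ge c\Vert\psi^\perp\Vert_{H^1}^2$. The mixed term is
\[
\Q(\hat\zeta,\psi^\perp)=\int\hat g\,\nabla(\zeta\circ\pi)\cdot\nabla\psi^\perp-\int(\zeta\circ\pi)\,\psi^\perp\mathcal L\hat g=O(\eps)\Vert\zeta\Vert\,\Vert\psi^\perp\Vert_{H^1}.
\]
For the first integral we used the orthogonality, and the fact that the metric in normal coordinates is a product up to $O(\eps|z|)$. For the second we used $|\mathcal L\hat g|\le C\eps^2e^{-|z|}$, which follows from \eqref{approx} and \eqref{Lg} because there is only one sheet. Proposition \ref{second} now gives
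\[
\mathcal Q'(\psi)\ge c_\star\int_\Sigma\Big[|\nabla\zeta|^2-\Big(|A|^2+\frac C{T^2|x|^2}\Big)\zeta^2\Big]-o(1)\Vert\zeta\Vert^2 .
\]

For large $j$, the index of $\mathcal Q'$ in $\Omega_j$ is therefore at most that of $-\Delta-(n-1+CT^{-2})|x|^{-2}$ on an annulus of $\mathcal C$ of logarithmic width $T^2+3T$. For $T$ large, Hardy's inequality shows that only radial functions contribute. By \eqref{const} their contribution is at most $(\gamma(N)+CT^{-2})(T^2+3T)$. Summing over $j$ we find $\gamma_u\le\gamma(N)+C/T$, and $T$ is arbitrary.
\end{proof}

\section{Open questions}

\begin{Oquestion}
\emph{Assume $4\le N\le7$. Does $\liminf I(R)/\log R<\gamma(N)$ imply one-dimensional symmetry without the assumption $\gamma_u<+\infty$?}

\noindent Our proof uses that assumption through \eqref{count}.
\end{Oquestion}

\begin{Oquestion}
\emph{Assume $4\le N\le7$. Which solutions satisfy $\gamma_u=\gamma(N)$?}

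\noindent Appendix \ref{app:saddle} gives one for each splitting $N=N_1+N_2$ with $N_1,N_2\ge2$.
\end{Oquestion}

\begin{Oquestion}
\emph{Assume $N\ge8$. Does $\gamma_u<+\infty$ imply finite energy?}

\noindent For finite Morse index and $N=8,9$ this is proved in \cite{LZ}.
\end{Oquestion}

\begin{thebibliography}{99}\small

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991).

\bibitem{CT} X. Cabr\'e, J. Terra, \emph{Saddle-shaped solutions of bistable diffusion equations in all of $\R^{2m}$}, J. Eur. Math. Soc. 11 (2009).

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, J. Serra, \emph{Stable solutions of the Allen-Cahn equation in dimension three are one-dimensional}, arXiv:2609.30194.

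\bibitem{CL} O. Chodosh, C. Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. 233 (2024).

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter, D. Stryker, \emph{Stable minimal hypersurfaces in $\R^5$}, arXiv:2401.01492.

\bibitem{CM} O. Chodosh, C. Mantoulidis, \emph{Minimal surfaces and the Allen-Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. 191 (2020).

\bibitem{DF} E. N. Dancer, A. Farina, \emph{On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{DKW1} M. del Pino, M. Kowalczyk, J. Wei, \emph{On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. 174 (2011).

\bibitem{DKW2} M. del Pino, M. Kowalczyk, J. Wei, \emph{Entire solutions of the Allen-Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$}, J. Differential Geom. 93 (2013).

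\bibitem{F07} A. Farina, \emph{Stable solutions of $-\Delta u=e^u$ on $\R^N$}, C. R. Math. Acad. Sci. Paris 345 (2007).

\bibitem{F} A. Farina, \emph{On the classification of entire solutions to the Allen-Cahn equation in any dimension}, arXiv:2611.01024.

\bibitem{FS} E. Florit-Simon, \emph{Phase transitions with bounded index: parallels to De Giorgi's conjecture}, arXiv:2602.03136.

\bibitem{FSS} E. Florit-Simon, J. Serra, \emph{On stable solutions to the Allen-Cahn equation with bounded energy density in $\R^4$}, arXiv:2509.02739.

\bibitem{Fr} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966).

\bibitem{GWW} C. Gui, K. Wang, J. Wei, \emph{Axially symmetric solutions of Allen-Cahn equation with finite Morse index}, arXiv:1901.11263.

\bibitem{HLW} H. Hong, H. Li, G. Wang, \emph{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.

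\bibitem{HT} J. Hutchinson, Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000).

\bibitem{L1} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, \emph{Stable De Giorgi conjecture of the Allen-Cahn equation in $\R^3$}, arXiv:2609.21680.

\bibitem{L2} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, \emph{Sheeting property and rigidity for stable solutions to the Allen-Cahn equation}, arXiv:2610.08499.

\bibitem{LZ} Z. Long, W. Zou, \emph{On the Allen-Cahn equation}, arXiv:2610.28080.

\bibitem{Ma} L. Mazet, \emph{Stable minimal hypersurfaces in $\R^6$}, arXiv:2405.14676.

\bibitem{Mo1} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Mo2} L. Modica, \emph{Monotonicity of the energy for entire solutions of semilinear elliptic equations}, in Partial Differential Equations and the Calculus of Variations, Birkh\"auser, 1989.

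\bibitem{OAI} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint, 26 September 2026, github.com/openai/math.

\bibitem{PW} F. Pacard, J. Wei, \emph{Stable solutions of the Allen-Cahn equation in dimension 8 and minimal cones}, J. Funct. Anal. 264 (2013).

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{So} A. Song, \emph{Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces}, Duke Math. J. 172 (2023).

\bibitem{W} K. Wang, \emph{A new proof of Savin's theorem on Allen-Cahn equations}, J. Eur. Math. Soc. 19 (2017).

\bibitem{WW1} K. Wang, J. Wei, \emph{Finite Morse index implies finite ends}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{WW2} K. Wang, J. Wei, \emph{Second order estimate on transition layers}, Adv. Math. 358 (2019).

\end{thebibliography}
\end{document}
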